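\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\ann}{\mathrm{Ann}}

\title{Explicitly Non-Standard Uniserial Modules\\ from Coherent Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Eklof and Shelah that every
essentially countable type over a valuation domain is the type of an
explicitly non-standard uniserial module. The module and its special
functions are obtained from one coherent sequence of units, by taking
finite products and convergent sums. Their sufficient condition, in ZFC,
for the existence of a non-standard uniserial module is then deduced.
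\end{abstract}

\section*{Introduction}

This note concerns the main theorem of Eklof and Shelah's paper
\cite{ES2}. The history of the subject can be found in their earlier
paper \cite{ES1}. Let $R$ be a valuation domain and $J/R$ a type, where
$J$ is generated by $\aleph_1$ elements and no fewer. (The terms are
explained below.) The theorem \cite[Theorem 7]{ES2} says that
\begin{quote}
{\em if $J/R$ is essentially countable, then some uniserial $R$-module of
type $J/R$ is explicitly non-standard}
\end{quote}
(Theorem~\ref{main}). It supplied the case missing from \cite{ES1} of the
following result \cite[Theorem 12]{ES2}, which is one direction of a
conjecture of Osofsky \cite{O}:
\begin{quote}
{\em if $|R|=\aleph_1$ and $\Gamma(J/R)=1$, then some uniserial
$R$-module of type $J/R$ is non-standard}
\end{quote}
(Theorem~\ref{gamma}). Both statements are proved here in full.

In \cite{ES2} the units which define the module and the functions which
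show it to be non-standard are built simultaneously. The induction
carries an extension property for all pairs of levels and all finite
tuples of nodes of a tree. At each stage a second induction builds the
new function from finite approximations, alternating between two lists of
requirements, and at limit stages it also corrects the units to respect
the values already assigned.

The present proof needs neither the extension property nor these
approximations. We first fix sets $D_i$ of units of the form
$1+r_\sigma$, the ``digits'', and weight functions $w_i$, where $w_i$ is
unaffected by the digits of every position other than $i$. A change of
digit in one position then needs no correction in any other. So the usual
patching of functions along a ladder produces a coherent sequence of
digit strings $x_\sigma$, and the units and the special functions are
given by the formulas
\[
\prod_i x_\sigma(i)\,x_\tau(i)^{-1}
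\qquad\mbox{and}\qquad
\sum_i w_i\bigl(c\,x_\sigma(i)\bigr),
\]
apart from a rule for breaking ties.

Several ingredients are borrowed. Special families, the idea of treating
finitely many translates at a time, and the reduction to a single coset
of units come from \cite{ES2}. Coherent sequences, and the use of sums to
map a tree into the reals, are standard; for the former see
\cite[II.5]{K} and \cite{T}. As we recall it, the use of a coherent
sequence to get a non-trivial cocycle with values in direct sums is due
to Todorcevic, and was applied to uniserial modules over suitably
constructed rings by Ziegler \cite{Z}; we have not been able to consult
the text of \cite{Z}. In a ring given in advance, a single unit may
disturb infinitely many digits. What is added here is a way of dealing
with this, in Lemmas~\ref{digits}--\ref{coherent}. The two cases of
Theorem~\ref{gamma} not covered by Theorem~\ref{main} are proved by the
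arguments of \cite{ES1}, and are included only for completeness.

\section*{Preliminaries}

A module is {\em uniserial} if its submodules form a chain. Throughout,
$R$ is a valuation domain with quotient field $Q$ and group of units
$R^*$. The {\em standard} uniserial modules are those isomorphic to $J/A$
for some submodules $A\subseteq J$ of $Q$. The {\em type} of a uniserial
module $U$ is the isomorphism class of $D(a)/\ann(a)$, where
$0\neq a\in U$ and $D(a)=\bigcup\{r^{-1}R\colon a\in rU\}$. It does not
depend on $a$, and the type of $J/A$ is $J/A$. Hence a standard module of
type $J/R$ is isomorphic to $J/R$.

As in \cite{ES2}, we consider types $J/R$ with
\[
J=\bigcup_{\sigma<\omega_1}r_\sigma^{-1}R, \tag{$*$}
\]
where the $r_\sigma R$ form a strictly decreasing chain of ideals of $R$.
(Countably generated $J$ are left aside, since for them all uniserial
modules of type $J/R$ are standard and $\Gamma(J/R)=0$.) Fix any such
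representation, and put
\[
K_\sigma=\{c\in R^*\colon c\equiv 1\!\!\pmod{r_\sigma}\}.
\]
These groups decrease, and two units are congruent modulo $r_\sigma$
exactly when they lie in the same coset of $K_\sigma$. For $\sigma>0$ the
element $r_\sigma$ is not a unit, so $K_\sigma=1+r_\sigma R$.

Modules of type $J/R$ are presented in the customary way \cite{BS}.
Suppose that units $e_\sigma^\tau$ ($\sigma<\tau<\omega_1$) satisfy
\[
e_\tau^\delta e_\sigma^\tau\equiv e_\sigma^\delta \pmod{r_\sigma}
\qquad(\sigma<\tau<\delta). \tag{$\dagger$}
\]
Multiplication by $e_\sigma^\tau$ embeds $r_\sigma^{-1}R/R$ in
$r_\tau^{-1}R/R$, and by ($\dagger$) these maps form a direct system. Let
$U$ be its limit and $a_\sigma\in U$ the image of $r_\sigma^{-1}+R$. As
the union of a chain of uniserial modules, $U$ is uniserial. Its type is
$J/R$, because $\ann(a_1)=r_1R$ and $D(a_1)=r_1J$.

\medskip\noindent
{\bf Definition} \cite{ES2}. Let $I_\sigma$ be the set of isomorphisms
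$a_\sigma R\to r_\sigma^{-1}R/R$. A {\em special family} for $U$ consists
of functions $f_\sigma\colon I_\sigma\to\Q$ ($\sigma<\omega_1$) such that
$f_\sigma(\psi)<f_\tau(\varphi)$ whenever $\sigma<\tau$ and
$\varphi\in I_\tau$ extends $\psi\in I_\sigma$. If there is such a
family, $U$ is called {\em explicitly non-standard}.

\begin{lemma}\label{units}
For $\sigma<\tau$ and $c_\sigma,c_\tau\in R^*$ consider the relation
\[
c_\tau\equiv e_\sigma^\tau c_\sigma \pmod{r_\sigma}.
\tag{$\dagger\dagger$}
\]

(i) If $U$ is standard, there are units $c_\sigma$ $(\sigma<\omega_1)$
which satisfy $(\dagger\dagger)$ for all $\sigma<\tau$.

(ii) Suppose that each $f_\sigma\colon R^*\to\Q$ is constant on the
cosets of $K_\sigma$, and that $(\dagger\dagger)$ always implies
$f_\sigma(c_\sigma)<f_\tau(c_\tau)$. Then $U$ is explicitly non-standard,
and it is non-standard.
\end{lemma}

\proof
The members of $I_\sigma$ are the maps
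$a_\sigma\mapsto c_\sigma^{-1}r_\sigma^{-1}+R$, where the unit $c_\sigma$
is determined modulo $K_\sigma$. Since
$a_\sigma=e_\sigma^\tau r_\tau r_\sigma^{-1}a_\tau$, the map given by
$c_\tau$ extends the one given by $c_\sigma$ if and only if
($\dagger\dagger$) holds. An isomorphism $U\to J/R$ restricts to a member
of each $I_\sigma$, because $a_\sigma R$ and $r_\sigma^{-1}R/R$ are the
sets of elements killed by $r_\sigma$. This proves (i). In (ii) the
$f_\sigma$ define a special family, and units as in (i) would give a
strictly increasing $\omega_1$-sequence in $\Q$. \fin

``Almost all'' means all but finitely many, and $\Q^+$ is the set of
positive rationals. A {\em ladder} on a countable limit ordinal $\delta$
is a strictly increasing sequence $\langle\nu_n\colon n<\omega\rangle$
with supremum $\delta$.

\section*{Digits and Weights}

\noindent
{\bf Definition} \cite{ES2}. The type $J/R$ is {\em essentially
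countable} if, for some $\gamma<\omega_1$, all the modules
$r_\gamma R/r_\sigma R$ ($\gamma<\sigma<\omega_1$) are countable.

\medskip
In this section and the next we assume that this holds. We may take
$\gamma>0$. Put $G=K_\gamma=1+r_\gamma R$; then $G/K_\sigma$ is countable
for all $\sigma\geq\gamma$.

Choose a strictly increasing sequence of countable limit ordinals
$\lambda_i\geq\gamma$ ($i<\omega_1$) as follows. Write
\[
D_i=\{1+r_{\lambda_i+n}\colon n<\omega\}\subseteq K_{\lambda_i},
\]
and let $H_i$ be the group generated by $\bigcup_{j<i}D_j$. This group
depends only on the earlier choices and is countable, so we can take
$\lambda_i$ large enough that
\[
H_i\cap K_{\lambda_i}\subseteq\bigcap_{\sigma<\omega_1}K_\sigma .
\]
Let $L_i=H_iK_{\lambda_{i+1}}$. It is a subgroup of $G$ of countable
index.

\begin{lemma}\label{digits}
If $j\neq i$, then $D_j\subseteq L_i$. The image of $D_i$ in $G/L_i$ is
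infinite.
\end{lemma}

\proof
We have $D_j\subseteq H_i$ for $j<i$, and
$D_j\subseteq K_{\lambda_{i+1}}$ for $j>i$. Suppose that
$\lambda_i\leq\sigma<\tau<\lambda_i+\omega$ and
$(1+r_\sigma)(1+r_\tau)^{-1}=hk$, with $h\in H_i$ and
$k\in K_{\lambda_{i+1}}$. Then
$h\in H_i\cap K_{\lambda_i}\subseteq K_{\lambda_{i+1}}$, so
$r_{\lambda_{i+1}}$ divides $r_\sigma-r_\tau$. This is impossible, since
$r_\sigma-r_\tau$ is a unit multiple of $r_\sigma$ and
$\sigma<\lambda_{i+1}$. \fin

The next lemma is the familiar way of splitting a countable group into
thick sets.

\begin{lemma}\label{weights}
For each $i<\omega_1$ there is a function $w_i\colon G\to\Q^+$, constant
on the cosets of $L_i$, with this property: for every finite
$F\subseteq G$ and every $q\in\Q^+$ there is $d\in D_i$ such that
$w_i(gd)=q$ for all $g\in F$.
\end{lemma}

\proof
We work in the countable group $G/L_i$. List as $(F_k,q_k)$, $k<\omega$,
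all pairs consisting of a finite subset of this group and a positive
rational. Choose $d_k\in D_i$ in turn so that the sets $F_kd_k$ are
pairwise disjoint. Only finitely many cosets are forbidden at each step,
so Lemma~\ref{digits} allows this. Let $w_i$ be $q_k$ on $F_kd_k$, and
$1$ outside these sets. \fin

\section*{Coherent Sequences}

Fix functions $w_i$ as in Lemma~\ref{weights}. All the sums below have
positive terms, so the order of summation does not matter. In calling a
sum rational we include the assertion that it converges.

\begin{lemma}\label{coherent}
There are $x_\alpha\in\prod_{i<\alpha}D_i$ $(\alpha<\omega_1)$ such that
\begin{itemize}
\item[(a)] if $\beta<\alpha$, then $x_\alpha(i)=x_\beta(i)$ for almost
all $i<\beta$;
\item[(b)] if $g\in G$, then $w_i(gx_\alpha(i))=w_i(x_\alpha(i))$ for
almost all $i<\alpha$;
\item[(c)] $\sum_{i<\alpha}w_i(x_\alpha(i))$ is rational.
\end{itemize}
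\end{lemma}

\proof
Let $x_0$ be empty, and let $x_{\alpha+1}$ extend $x_\alpha$ by any
member of $D_\alpha$. For a limit ordinal $\delta$, take a ladder
$\langle\nu_n\rangle$ on $\delta$ with $\nu_0=0$, and a list
$g_0=1,g_1,g_2,\ldots$ of representatives of the cosets of
$K_{\lambda_\delta}$ in $G$. We define $x_\delta$ separately on each
interval $B_n=[\nu_n,\nu_{n+1})$, by changing finitely many values of
$y=x_{\nu_{n+1}}$.

The sum $\sum_{i\in B_n}w_i(y(i))$ is rational, by (a) together with (c)
for $\nu_n$ and $\nu_{n+1}$. Using (b), choose a finite non-empty
$E\subseteq B_n$ so large that
\[
w_i(g_ky(i))=w_i(y(i))\qquad(i\in B_n\setminus E,\ k\leq n)
\]
and that the rational number $q=\sum_{i\in B_n\setminus E}w_i(y(i))$ is
less than $2^{-n}$. For $i\in B_n\setminus E$ put $x_\delta(i)=y(i)$. For
$i\in E$ use Lemma~\ref{weights} to choose $x_\delta(i)\in D_i$ with
\[
w_i(g_kx_\delta(i))=\frac{2^{-n}-q}{|E|}\qquad(k\leq n).
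\]

Below any $\beta<\delta$ only finitely many intervals occur, and only
finitely many values were changed in each, so (a) is preserved. The
interval $B_n$ contributes exactly $2^{-n}$ to the sum in (c), which is
therefore $2$. It is enough to check (b) for $g=g_k$, because
$K_{\lambda_\delta}\subseteq L_i$ for all $i<\delta$. For
$\nu_k\leq i<\delta$ the equation in (b) holds by construction. For
almost all $i<\nu_k$ it follows from (a), together with (b) for
$x_{\nu_k}$. \fin

\section*{The Special Family}

\begin{theorem}\label{main}
Every essentially countable type $J/R$ is the type of an explicitly
non-standard uniserial $R$-module.
\end{theorem}

\proof
Take the $x_\alpha$ of Lemma~\ref{coherent}, and for
$\sigma<\tau<\omega_1$ put
\[
e_\sigma^\tau=\prod_{i<\sigma}x_\sigma(i)\,x_\tau(i)^{-1}.
\]
Almost all the factors are $1$, by (a). If $\sigma<\tau<\delta$, then
\[
e_\tau^\delta e_\sigma^\tau(e_\sigma^\delta)^{-1}
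=\prod_{\sigma\leq i<\tau}x_\tau(i)\,x_\delta(i)^{-1}\in K_\sigma,
\]
because $D_i\subseteq K_{\lambda_i}$ and $\lambda_i\geq i$. So
($\dagger$) holds, and we have a uniserial module $U$ of type $J/R$.

Choose a set $Z$ of representatives of the cosets of $G$ in $R^*$, with
$1\in Z$, and extend each $w_i$ to $R^*$ by $w_i(zg)=w_i(g)$ for $z\in Z$
and $g\in G$. Then $w_i$ is still constant on the cosets of $L_i$, and
(b) holds for all $g\in R^*$. The set
$\{i\colon\lambda_{i+1}\leq\sigma\}$ is an ordinal
$\ell(\sigma)\leq\sigma$, and $K_\sigma\subseteq L_i$ for all
$i<\ell(\sigma)$. Hence the function
\[
s_\sigma(c)=\sum_{i<\ell(\sigma)}w_i\bigl(c\,x_\sigma(i)\bigr)
\qquad(c\in R^*)
\]
is constant on the cosets of $K_\sigma$. Its values are rational: by (a)
and (b), the sum differs in only finitely many terms from the sum in (c)
for $\alpha=\ell(\sigma)$.

Now suppose that $\sigma<\tau$ and that $c_\sigma,c_\tau$ satisfy
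($\dagger\dagger$). Let $i<\ell(\sigma)$. By Lemma~\ref{digits}, all the
factors of $e_\sigma^\tau$ other than the $i$th lie in $L_i$. So
($\dagger\dagger$), read modulo $L_i$, says that
\[
c_\tau x_\tau(i)L_i=c_\sigma x_\sigma(i)L_i .
\]
Thus the terms of $s_\sigma(c_\sigma)$ are the first $\ell(\sigma)$ terms
of $s_\tau(c_\tau)$. It follows that
$s_\sigma(c_\sigma)\leq s_\tau(c_\tau)$, with equality only if
$\ell(\sigma)=\ell(\tau)$.

It remains to break these ties, using the fact that every countable
linear order embeds in $\Q$. The function $\ell$ is non-decreasing and
unbounded in $\omega_1$, so its fibres are countable. Choose
$p\colon\omega_1\to\Q$ strictly increasing on each fibre, and an order
embedding $\theta$ of the lexicographically ordered set $\Q\times\Q$ in
$\Q$. The functions $f_\sigma(c)=\theta(s_\sigma(c),p(\sigma))$ satisfy
the hypotheses of Lemma~\ref{units}(ii). \fin

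\noindent
{\bf Remark.} The proof makes no assumption on the cardinality of $R$.
The special family is obtained for the given representation ($*$),
without passing to a subsequence, and $f_\sigma$ is defined on all of
$I_\sigma$ even when that set is uncountable.

\section*{Consequences}

A {\em cub} is a closed unbounded subset of $\omega_1$. Let $\delta$ be a
countable limit ordinal. Call a sequence
$\langle u_\sigma\colon\sigma<\delta\rangle$ in $R$ {\em Cauchy} if
$u_\tau\equiv u_\sigma\pmod{r_\sigma}$ for $\sigma<\tau<\delta$, and call
$u\in R$ a {\em limit} of it if $u\equiv u_\sigma\pmod{r_\sigma}$ for all
$\sigma<\delta$. The condition $\Gamma(J/R)=1$ means that
$R/\bigcap_{\sigma<\delta}r_\sigma R$ is incomplete for all $\delta$ in
some cub of limit ordinals; that is, for each such $\delta$ some Cauchy
sequence of length $\delta$ has no limit. This sequence can be taken to
consist of units: replace $u_0$ by $1$, and $u_\sigma$ by
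$1+u_\sigma-u_1$ for $\sigma>0$.

We shall use the weak diamond theorem of Devlin and Shelah \cite{DS}:
\begin{quote}
{\em Assume $2^{\aleph_0}<2^{\aleph_1}$. If $|Y|\leq 2^{\aleph_0}$ and
$\Phi\colon{}^{<\omega_1}Y\to 2$, then there is
$\eta\colon\omega_1\to2$ such that, for every $h\colon\omega_1\to Y$, the
set $\{\delta\colon\Phi(h\rest\delta)=\eta(\delta)\}$ meets every cub.}
\end{quote}
(It is usually stated for $Y=2$. For the form above, code each member of
$Y$ by $\omega$ binary digits, and note that $\omega\cdot\delta=\delta$
on a cub.)

\begin{lemma}\label{extend}
Let $\delta<\omega_1$. A family of units $e_\sigma^\tau$
$(\sigma<\tau<\delta)$ satisfying $(\dagger)$ can be extended by units
$\tilde e_\sigma^\delta$ $(\sigma<\delta)$ so that $(\dagger)$ still
holds. If $\delta$ is a limit ordinal and
$\langle u_\sigma\colon\sigma<\delta\rangle$ is a Cauchy sequence of
units, then the units $u_\sigma\tilde e_\sigma^\delta$ also give such an
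extension.
\end{lemma}

\proof
If $\delta=\tau+1$, put $\tilde e_\tau^\delta=1$ and
$\tilde e_\sigma^\delta=e_\sigma^\tau$ for $\sigma<\tau$. If $\delta$ is
a limit ordinal, take a ladder on it and let
$b_n=\prod_{m<n}(e_{\nu_m}^{\nu_{m+1}})^{-1}$. By ($\dagger$), the units
$b_ne_\sigma^{\nu_n}$ with $\nu_n>\sigma$ are all congruent modulo
$r_\sigma$; let $\tilde e_\sigma^\delta$ be the first of them. For
$\sigma<\tau<\nu_n$ we then have, modulo $r_\sigma$,
\[
\tilde e_\tau^\delta e_\sigma^\tau\equiv b_ne_\tau^{\nu_n}e_\sigma^\tau
\equiv b_ne_\sigma^{\nu_n}\equiv\tilde e_\sigma^\delta .
\]
The last assertion holds because
$u_\tau\equiv u_\sigma\pmod{r_\sigma}$. \fin

We fix the ladders used in this proof, so that the
$\tilde e_\sigma^\delta$ are determined by the family below $\delta$.

\begin{theorem}\label{gamma}
If $|R|=\aleph_1$ and $\Gamma(J/R)=1$, then some uniserial $R$-module of
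type $J/R$ is non-standard.
\end{theorem}

\proof
If $J/R$ is essentially countable, the module of Theorem~\ref{main} is
non-standard by Lemma~\ref{units}(ii). Assume then that $J/R$ is not
essentially countable. We define the $e_\sigma^\delta$ by induction on
$\delta$, taking $e_\sigma^\delta=\tilde e_\sigma^\delta$ unless $\delta$
belongs to a certain cub $C$ of limit ordinals. Say that a sequence of
units $\langle c_\sigma\colon\sigma<\delta\rangle$ {\em continues} if
some unit $c$ satisfies
$c\equiv e_\sigma^\delta c_\sigma\pmod{r_\sigma}$ for all
$\sigma<\delta$. By Lemma~\ref{units}(i), it is enough to arrange that
every $\omega_1$-sequence of units has an initial segment which does not
continue.

Suppose first that $2^{\aleph_0}=\aleph_1$
(cf.\ \cite[Proposition 3]{ES1} and \cite{FG}). Choose $C$ so that for
each $\delta\in C$ there is a Cauchy sequence of units
$\langle u_\sigma^\delta\colon\sigma<\delta\rangle$ with no limit. Each
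$\eta\colon\omega_1\to2$ determines a family satisfying ($\dagger$), by
the rule
\[
e_\sigma^\delta=(u_\sigma^\delta)^{\eta(\delta)}\,\tilde e_\sigma^\delta
\qquad(\sigma<\delta\in C).
\]
Given $\delta\in C$ and $\eta\rest\delta$, a sequence
$\langle c_\sigma\colon\sigma<\delta\rangle$ cannot continue for both
values of $\eta(\delta)$, since the quotient of the two units $c$ would
be a limit of the $u_\sigma^\delta$. Let
$\Phi(\langle(\eta(\sigma),c_\sigma)\colon\sigma<\delta\rangle)$ be a
value for which it does not continue, and let $\Phi$ be $0$ on sequences
whose length is not in $C$. The weak diamond theorem, with
$Y=2\times R^*$, provides a function $\eta$. Applying its conclusion to
$h(\sigma)=(\eta(\sigma),c_\sigma)$ shows that the family determined by
this $\eta$ is as required.

Suppose now that $2^{\aleph_0}>\aleph_1$
(cf.\ \cite[Theorems 7 and 8]{ES1}). Write $R^*$ as the union of an
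increasing chain of countable subgroups $N_\delta$ ($\delta<\omega_1$).
For every $\sigma>0$ there is $\tau>\sigma$ with $K_\sigma/K_\tau$
uncountable. So we can choose $C$ such that each $\delta\in C$ has a
ladder for which all the groups $K_{\nu_n}/K_{\nu_{n+1}}$ are
uncountable. At such a $\delta$, pick
$v_n\in K_{\nu_n}\setminus N_\delta K_{\nu_{n+1}}$. For
$A\subseteq\omega$, the finite products
\[
u_\sigma^A=\prod_{n\in A,\ \nu_n<\sigma}v_n\qquad(\sigma<\delta)
\]
form a Cauchy sequence. If $A$ and $B$ first differ at $n$, and
$\sigma=\nu_{n+1}$, then
$u_\sigma^A(u_\sigma^B)^{-1}=v_n^{\pm1}\notin N_\delta K_\sigma$. Hence,
for each $c\in R^*$, at most one $A$ satisfies
\[
c\in u_\sigma^A\,\tilde e_\sigma^\delta\,N_\delta K_\sigma
\quad\mbox{for all }\sigma<\delta .
\]
As $|R^*|<2^{\aleph_0}$, there is an $A$ which satisfies this for no $c$.
Put $e_\sigma^\delta=u_\sigma^A\tilde e_\sigma^\delta$; then no sequence
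of length $\delta$ with terms in $N_\delta$ continues. Finally, for any
$\omega_1$-sequence of units $c_\sigma$, the set of $\delta$ such that
$c_\sigma\in N_\delta$ for all $\sigma<\delta$ contains a cub, and so
meets $C$. \fin

\noindent
{\bf Remark.} The hypothesis $\Gamma(J/R)=1$ was used only when
$2^{\aleph_0}=\aleph_1$. So the proof also gives \cite[Theorem 11]{ES2}:
if $|R|=\aleph_1<2^{\aleph_0}$, then every type $J/R$ as in ($*$) is the
type of a non-standard uniserial module.

\end{document}
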